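# Stabilization by multiplicative noise in any dimension: threshold, peak shape and burst statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong noise limit for a large class of Langevin equations, in any dimension, whose multiplicative noise vanishes at finitely many points. Neither symmetry nor detailed balance is assumed. Each zero of the noise carries an index $\mu$, fixed by the order of the zero and by an eigenvalue problem on the unit sphere. We prove that the stationary distribution concentrates on the zeros if and only if some index is non-negative. We obtain the density to leading order on all scales at once. This gives the shape and width of each peak, its power law tail, and the share of the mass that each zero receives. For attracting zeros of positive index we prove that laminar lengths become exponentially distributed, and we compute their mean including the prefactor. Beyond one dimension, the known condition on the drift and noise exponents no longer guarantees concentration. Moreover, Itô noise with a constant force produces ever more frequent bursts as the peak narrows.

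## I. Introduction

State dependent noise can move the maxima of a stationary distribution [1] and can generate on-off intermittency [2]. Phillips, Lindner and Kantz [3] linked these effects for the Itô equation $\dot x=ax^n+\sqrt{2D}\,x^m\xi$ with $n-2m<-1$. Its stationary density has a scale parameter $\beta\propto D^{-1/(2m-1-n)}$. The position of the maximum and the full width at half maximum (FWHM) therefore shrink as $D$ grows, although the potential does not confine. They argued heuristically that general coefficients can be replaced by their leading terms, and that laminar lengths are exponential.

Rigorous work has followed two lines. The first concerns one dimension. Bauer and Bernard [4], Kolb and Liesenfeld [5] and Bernardin et al. [6] proved Poisson limits for the bursts. Their methods rest on the scale function, and Refs. [5, 6] name higher dimensions as a further goal. For special classes of multidimensional systems a limiting jump process has since been identified [7].

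The second line is due to Freidlin and Koralov [8] and is the closest to ours. They work in any dimension, with noise that vanishes linearly on points or surfaces and a small non-degenerate additional noise. An exponent of the kind used by Baxendale and Stroock [9], assumed to be non-zero, determines the exit times and the weak limits of the distribution. Koralov and Liu [10] treat repelling hypersurfaces in this setting and find the boundary asymptotics of the unperturbed density.

In this paper we consider isolated zeros of general order, with or without additive noise, and we include the critical cases. Without additive noise the generator is degenerate for every $D$. If the zero is not linear, attraction no longer decides where the mass goes. We find the index that does decide, and we prove asymptotics for the density itself. This justifies the leading term picture of Ref. [3] and shows when it fails. For linear zeros with additive noise, our weak limits and exit asymptotics overlap with Ref. [8].

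Section II treats the stationary distribution and Sec. III the bursts. Section IV discusses the interpretation of the noise and additive noise, and Sec. V gives explicit examples. The proofs are in the appendix. They use the scaling method for positive solutions of Agmon and Pinchover [11], a boundary form of Khasminskii's cycle representation [12], and Kurtz's averaging by occupation measures [13].

## II. Basic model

Let $M$ be $\mathbb R^d$ or a flat torus, with $d\ge2$. We study the Itô equation

$$\dot x=f(x)+D\,b(x)+\sqrt{2D}\,g(x)\,\xi(t)+\sqrt{2D_a}\,\xi_a(t) \tag{1}$$

as $D\to\infty$ with $D_a\ge0$ fixed. Here $\xi$ and $\xi_a$ are independent vectors of white noises, and $g$ is a matrix with columns $g_k$. Itô noise corresponds to $b=0$ and Stratonovich noise to $b=\sum_k(g_k\cdot\nabla)g_k$. With $A=gg^T$, the generator in the fast time $s=Dt$ is

$$\mathcal L_D=L+D^{-1}(f\cdot\nabla+D_a\Delta),\qquad L=A:\nabla^2+b\cdot\nabla .$$

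A star denotes the adjoint (Fokker–Planck) operator. We make four assumptions.

**(H1)** Outside a finite non-empty set $Z=\{z_i\}$ of zeros, the coefficients are smooth and $A$ is positive definite.

**(H2)** Near each zero $z$, writing $x-z=r\theta$ with $\theta$ in the unit sphere $\mathbb S$,

$$g=g_0+O(r^{m+\eta}),\qquad b=b_0+O(r^{2m-1+\eta})$$

for some $m,\eta>0$. Each derivative of a remainder lowers its power by one. The terms $g_0$ and $b_0$ are smooth for $r>0$ and homogeneous of degrees $m$ and $2m-1$. The matrix $A_0=g_0g_0^T$ is positive definite on $\mathbb S$.

**(H3)** Each zero is of one of three types.

- **(a)** $D_a=0$, $m\ge1$, and $f$ is smooth near $z$ with $f(z)=v\ne0$. We put $f_0=v$ and $n=0$.
- **(b)** $D_a=0$ and $f=f_0+O(r^{n+\eta})$ in the sense of (H2). Here $f_0$ is homogeneous of degree $n<2m-1$ and $\theta\cdot f_0>0$.
- **(c)** $D_a>0$, $m\ge1$, and $f$ is smooth near $z$. We put $n=-1$.

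**(H4)** If $M=\mathbb R^d$, there are smooth functions $V,G\ge1$ tending to infinity, and a radius $R$ enclosing $Z$, such that $\mathcal L_DV\le-G$ for $|x|\ge R$ and all large $D$.

Assumption (H4) allows a non-confining drift, as Sec. V shows. Zeros of type (b) are never reached, and we remove them from the state space. The theorems and proofs also apply for $d=1$, on a half-line or interval whose end points are zeros of type (b). In that case $\mathbb S$ is the single inward direction. This includes the model of Ref. [3].

Quantities belonging to $z_i$ carry a subscript $i$ when needed. For each zero we define

$$\delta=2m-1-n>0,\qquad \beta=D^{-1/\delta},\qquad L_0=A_0:\nabla^2+b_0\cdot\nabla .$$

In the variable $y=(x-z)/\beta$, the operator $\mathcal I_D=\beta^{2-2m}\mathcal L_D$ converges to

$$\mathcal I=\begin{cases}L_0+f_0\cdot\nabla&\text{for types (a) and (b),}\\ L_0+D_a\Delta&\text{for type (c).}\end{cases}$$

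### A. The index of a zero

The relation $L_0(r^q\phi(\theta))=r^{q+2m-2}\mathcal A_q\phi$ defines an elliptic operator $\mathcal A_q$ on $\mathbb S$. Let $\Lambda(q)$ be its principal eigenvalue. Let $\phi_q,\psi_q>0$ be the corresponding eigenfunctions of $\mathcal A_q$ and $\mathcal A_q^*$, with $\int\psi_q\,d\theta=1$.

The function $\Lambda(q)/q$, extended continuously to $q=0$, has exactly one zero $\kappa$ (Lemma 1). It satisfies

$$\min_{\mathbb S}\kappa_{\rm loc}\le\kappa\le\max_{\mathbb S}\kappa_{\rm loc},\qquad \kappa_{\rm loc}(\theta)=2-\frac{\operatorname{tr}A_0+\theta\cdot b_0}{\theta\cdot A_0\theta}. \tag{2}$$

For $m=1$, $\kappa$ is the exponent of Ref. [8]. As there, we call the zero attracting if $\kappa>0$. We define the **index** and the associated power law by

$$\mu=\kappa+2m-2,\qquad P_0=r^{-d-\mu}\psi_\kappa(\theta). \tag{3}$$

The term $2m-2$ accounts for the slowing down of the motion near the zero.

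### B. Stationary distribution

**Theorem 1.** For large $D$, Eq. (1) has a unique stationary distribution, with a density $p_D$. There are positive functions $P$ and $\rho_i$, independent of $D$, with the following properties.

- $L^*P=0$ on $M\setminus Z$, $P$ is integrable at infinity, and $P/P_{0,i}\to\alpha_i\in(0,\infty)$ as $x\to z_i$.
- $\mathcal I_i^*\rho_i=0$ for $y\neq0$, $\rho_i$ is bounded near $y=0$, and $H_i:=\rho_i/P_{0,i}\to1$ as $|y|\to\infty$.

For suitable constants $c_D$,

$$p_D(x)=(1+o(1))\,c_D\,P(x)\prod_iH_i\!\left(\frac{x-z_i}{\beta_i}\right). \tag{4}$$

For each $\epsilon>0$, this holds uniformly on compact subsets of $M$ with the balls $|x-z_i|<\epsilon\beta_i$ removed.

On the torus, $x-z_i$ means a shortest representative. The appendix characterizes $P$ and $\rho_i$ as the unique solutions with zero probability flux that obey a natural boundary identity. In particular, $P$ depends only on $g$ and $b$, up to a factor, and $\rho_i$ depends only on the leading terms at $z_i$.

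### C. Cases

The mass $N_i=\int\rho_i\,dy$ is finite exactly when $\mu_i>0$. Below, "near $z_i$" means conditioned on a small fixed ball around $z_i$.

**Theorem 2.** Let $\mu^*=\max_i\mu_i$.

1. If $\mu^*<0$, then $p_D\to P/\int P$ in $L^1$. No mass collects at the zeros.
2. If $\mu^*=0$, all mass collects at the zeros with $\mu_i=0$, with weights proportional to $\alpha_i/\delta_i$. Near such a zero, $\ln|x-z_i|/\ln\beta_i$ becomes uniformly distributed on $[0,1]$.
3. If $\mu^*>0$, all mass collects at the zeros that maximize $\mu_i/\delta_i$, with weights proportional to $\alpha_iN_i$. The mass outside small fixed balls around the zeros is of exact order $D^{-\max_i\mu_i/\delta_i}$.

Near any zero with $\mu_i>0$, the density of $(x-z_i)/\beta_i$ converges in $L^1$ to $\rho_i/N_i$, and its supremum converges to $\sup\rho_i/N_i$. The region where the peak exceeds half its height lies within $O(\beta_i)$ of $z_i$. Its diameter, the FWHM, is of exact order $\beta_i$.

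Thus $\beta$ is an asymptotic scale parameter when $\mu>0$, and by Eq. (3) $\mu$ is the tail exponent of the limit law. If $m>1$, a zero can collect all the mass without being attracting.

## III. Laminar distribution

Fix a zero $z$ with $\kappa>0$ and $\mu>0$. Let $U\ni z$ be a connected open set with smooth, compact, non-empty boundary and no other zero in its closure. A burst begins when the trajectory reaches $\partial U$. Put

$$h=r^\kappa\phi_\kappa(\theta),\qquad J=\frac1{\kappa N}\int_{\mathbb S}\frac{\psi_\kappa}{\phi_\kappa}\,\nabla h\cdot A_0\nabla h\;d\theta . \tag{5}$$

For smooth $\varphi$ on $\partial U$, let $u_\varphi$ be the bounded solution of $Lu=0$ in $U\setminus\{z\}$ that equals $\varphi$ on $\partial U$ and tends to $0$ at $z$.

**Theorem 3.** The limit $\gamma(\varphi)=\lim_{x\to z}u_\varphi/h$ exists and defines a positive measure on $\partial U$, of mass $|\gamma|\in(0,\infty)$. Start Eq. (1) at points $x_D$ with $\beta\le|x_D-z|\to0$, and let $t_U$ be the exit time from $U$.

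1. The variable $D\beta^\mu t_U$ converges in law to an exponential variable of rate $J|\gamma|$, and its mean converges to $1/(J|\gamma|)$.
2. The exit point becomes independent of this variable and has the limit law $\gamma/|\gamma|$.
3. Suppose $z$ is the only zero, and let each burst end on return to $|x-z|=K\beta$, with $K$ large and fixed. Then the rescaled starting times and the exit points of successive bursts converge to a Poisson process of intensity $J\,dt\otimes\gamma$.

If there are several zeros, $U$ may be the complement of small balls around the others. The theorem then gives the time and the target of the next jump.

### Mean first passage time

In the original time, part 1 reads

$$\frac1{\mathbb E\,t_U}=(1+o(1))\,J|\gamma|\;D^{(1-n-\kappa)/(2m-1-n)}. \tag{6}$$

Strong noise therefore makes bursts rare if and only if $\kappa+n>1$. This differs from the condition $\mu>0$ for a narrowing peak.

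As a check, take $d=1$, $f=ax^n$, $g=x^m$, $b=0$ and a threshold $x_c$. Then $\kappa=1$, $\rho=y^{-2m}e^{-ay^{-\delta}/\delta}$, $J=1/N$ and $|\gamma|=1/x_c$. The rate is $D^{-n/\delta}/(Nx_c)$, which is the scaling of Ref. [4]. For $n=0$ it equals $a/x_c$, as in Refs. [3, 6].

## IV. Interpretation of the noise and additive noise

### A. Itô and Stratonovich noise

For Itô noise and $d\ge2$ we have $\operatorname{tr}A_0>\theta\cdot A_0\theta$, so Eq. (2) gives $\kappa<1$. At an attracting zero of type (a), the burst rate (6) therefore diverges like $D^{(1-\kappa)/(2m-1)}$. Within our class, the finite limiting rate that Ref. [6] found for a non-vanishing drift occurs only in one dimension.

For isotropic noise $g_0=r^mI$, the function $\kappa_{\rm loc}$ is constant, and

$$\mu=2m-d\quad\text{(Itô)},\qquad \mu=m-d\quad\text{(Stratonovich)}.$$

Hence $n-2m<-1$ does not imply concentration. For $d/2\le m<d$ the two interpretations give opposite answers.

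### B. Additive noise

Any fixed $D_a>0$ leaves $\mu$ unchanged but changes the width to $\beta=D^{-1/2m}$. This differs from the expectation in the arXiv version of Ref. [3] that additive noise does not alter the exponent of the FWHM.

The change can also be seen directly on the line. For $f=a$ and $g=x$,

$$p_D\propto\frac{1}{Dx^2+D_a}\exp\!\left[\frac{a}{\sqrt{DD_a}}\arctan\!\left(x\sqrt{D/D_a}\right)\right].$$

The exponential factor tends to one uniformly. The FWHM is therefore asymptotic to $2\sqrt{D_a/D}$, whereas it is of order $1/D$ when $D_a=0$.

## V. Examples

**A linear potential.** On $\mathbb R^d$ take a constant force $f=v\ne0$ and Itô noise with

$$g=r^m\left[\theta\theta^T+\sqrt\sigma\,(I-\theta\theta^T)\right],\qquad m\ge1,\quad 0<\sigma<\frac1{d-1}.$$

Equation (2) gives $\kappa=1-\sigma(d-1)>0$, so $\mu=2m-1-\sigma(d-1)>0$. Assumption (H4) holds with $V=r^q$ at large $r$, for any $0<q<\kappa$. Let $U$ be the ball of radius $x_c$. Then $h=r^\kappa$, $J=\kappa/N$ and $|\gamma|=x_c^{-\kappa}$.

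For $D_a=0$ the peak has width of order $D^{-1/(2m-1)}$, while the burst rate grows like $D^{\sigma(d-1)/(2m-1)}$. The measure $\gamma$ is rotation invariant, so the bursts lose all memory of the direction of the force.

For $D_a>0$ the operator $\mathcal I$ is rotation invariant, and the zero flux condition integrates to

$$\rho=|\mathbb S|^{-1}\left(|y|^{2m}+D_a\right)^{-(d+\mu)/2m}.$$

With $\mathrm B$ the beta function, we obtain the asymptotic equalities

$$\mathrm{FWHM}\simeq2\left[\frac{D_a}{D}\left(2^{\frac{2m}{d+\mu}}-1\right)\right]^{\frac1{2m}},\qquad \frac1{\mathbb E\,t_U}\simeq\frac{2m\kappa\,D\,(D_a/D)^{\mu/2m}}{\mathrm B\!\left(\frac d{2m},\frac\mu{2m}\right)x_c^{\kappa}}.$$

**Competing zeros.** On the torus take $D_a=0$ and Itô noise $g=\hat g(x)I$. Suppose that $\hat g$ has leading term $c_i|x-z_i|^m$ at $z_i$, with $m\ge1$. Let $f$ be any smooth field, not necessarily a gradient, with $f(z_i)\ne0$.

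Here $P=\hat g^{-2}$ and $\alpha_i\propto c_i^{-2}$. If $2m<d$, the limit density is proportional to $\hat g^{-2}$. If $2m\ge d$, all mass goes to the zeros, with weights proportional to

$$c_i^{-\frac{2(d-1)}{2m-1}}\;|f(z_i)|^{-\frac{2m-d}{2m-1}}. \tag{7}$$

To see this, rotate $y$ and measure it in units of $\ell_i=(|f(z_i)|/c_i^2)^{1/(2m-1)}$. All the operators $\mathcal I_i$ then agree up to a factor, so $N_i\propto\ell_i^{-\mu}$ when $2m>d$. The case $2m=d$ follows from part 2 of Theorem 2.

## VI. Conclusions

Under (H1)–(H4), three numbers govern the strong noise limit at a zero. The index $\mu$ decides whether mass can collect there and fixes the tail of the peak. The exponent $\delta$ fixes the width, and the ratio $\mu/\delta$ ranks competing zeros. The exponent $\kappa$ enters the burst rate. The profile of a peak depends only on the leading terms, whereas the weights of equally ranked zeros involve the global function $P$.

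We have not treated zeros that form curves or surfaces, noise that is degenerate away from its zeros, or the regime $\delta\le0$. The law of the laminar lengths for $\kappa\le0$ is also left open.

## VII. Appendix

The zero under consideration is placed at the origin. Constants $C,c>0$ do not depend on large $D$. We use the Harnack inequality, the Schauder estimates and Hopf's lemma [14], always on sets where the operator is uniformly elliptic.

Fix a smooth function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, with $0\le\chi\le1$. Let $\chi_r(x)=\chi(|x|/r)$. For a generator $\mathcal N$ and a solution of $\mathcal N^*p=0$, define

$$\mathcal W_r(u,p)=\int p\,[\mathcal N(\chi_ru)-\chi_r\mathcal Nu]\,dx .$$

The integrand is supported in $r\le|x|\le2r$. Testing $\mathcal N^*p=0$ against $(\chi_{r'}-\chi_r)u$ gives

$$\mathcal W_{r'}(u,p)-\mathcal W_r(u,p)=\int(\chi_r-\chi_{r'})\,p\,\mathcal Nu\,dx. \tag{8}$$

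If $\mathcal Nu=0$, then $\mathcal W_r$ does not depend on $r$, and we drop the subscript. The number $\mathcal W(1,p)=\int p\,\mathcal N\chi_r$ is the probability flux away from the zero. It vanishes for a stationary density.

### A. Homogeneous solutions

We extend the definition of $h$ to $\kappa\le0$. For $\kappa<0$ let $h=-r^\kappa\phi_\kappa$. For $\kappa=0$ let $h=\partial_q(r^q\phi_q)|_{q=0}$ with $\phi_0=1$, which is $\ln r$ plus a function of $\theta$. In all cases $L_0h=0$, and $h$ increases along rays.

**Lemma 1.**

1. The exponent $\kappa$ is well defined and satisfies Eq. (2).
2. The positive zero flux solutions of $L_0^*p=0$ on $\mathbb R^d\setminus\{0\}$ are the multiples of $P_0$. If $\kappa>0$, the positive solutions of $L_0u=0$ there have the form $c_1+c_2h$.
3. The number $c_*=\mathcal W(h,P_0)$ is positive. If $\kappa,\mu>0$, then $c_*=JN$.

*Proof.* The principal eigenvalue is simple, so $\Lambda$ is analytic, and $\Lambda(0)=0$. Let $Y$ be the diffusion generated by $r^{2-2m}L_0$. Then $e^{-\Lambda(q)s}(r^q\phi_q)(Y_s)$ is a martingale, so

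$$\Lambda(q)=\lim_{s\to\infty}s^{-1}\ln\mathbb E|Y_s|^q .$$

By Hölder's inequality $\Lambda$ is convex. Integrating $\mathcal A_q1$ against $\psi_q$ gives

$$\Lambda(q)=q\int_{\mathbb S}(q-\kappa_{\rm loc})\,(\theta\cdot A_0\theta)\,\psi_q\,d\theta .$$

Thus $\Lambda$ grows quadratically, and being analytic it is strictly convex. Hence $\Lambda(q)/q$ is strictly increasing. It is negative below $\min\kappa_{\rm loc}$ and positive above $\max\kappa_{\rm loc}$, which proves part 1.

The function $r^{2-2m-d-q}\psi(\theta)$ solves $L_0^*p=0$ exactly when $\mathcal A_q^*\psi=0$. In particular $P_0$ is a solution. We show that its flux vanishes.

- If $\kappa\ne0$, then $\mathcal W_r(1,P_0)$ is both constant and proportional to $r^{-\kappa}$, so it is zero.
- If $\kappa=0$, then $\mathcal W_r(h,P_0)=\mathcal W_1(h,P_0)+\mathcal W(1,P_0)\ln r$ is constant, with the same conclusion.

Now let $p$ be any positive zero flux solution. Choose a smooth convex $\zeta$ such that $\zeta''$ has integral one and compact support in the range of $h$, and $\zeta=0$ to the left of that support. For a suitable constant $t_0$, the function $\zeta(h)-\chi_1(h-t_0)$ has compact support in $\mathbb R^d\setminus\{0\}$. Testing against it yields

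$$\mathcal W(h,p)=\int p\,\zeta''(h)\,\nabla h\cdot A_0\nabla h\,dx>0. \tag{9}$$

For $p=P_0$ and $\kappa>0$, the radial integral is $\int r^{\kappa-1}\zeta''(r^\kappa\phi_\kappa)\,dr=1/(\kappa\phi_\kappa)$. This proves part 3.

For part 2, the positive solutions of $L_0^*p=0$ normalized at one point form a compact convex set, by the Harnack and Schauder estimates. Dilations preserve solutions, and $p(tx)\le C_tp(x)$ by Harnack's inequality. An extreme point is therefore proportional to all its dilates, and so it is homogeneous. Positivity forces $\Lambda(q)=0$, that is, $q\in\{0,\kappa\}$.

By the Krein–Milman theorem, every positive solution is a combination of $P_0$ and $p_1=r^{2-2m-d}\psi_0$. These coincide if $\kappa=0$. If $\kappa\ne0$, then $\mathcal W_r(h,p_1)$ is constant and proportional to $r^\kappa$, hence zero. By Eq. (9), $p_1$ then has non-zero flux, so it cannot contribute to a zero flux solution. The same extreme point argument applies to $L_0u=0$. ∎

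### B. The region between the scales

**Lemma 2.** Let $0\le r_1<r_2\le\infty$ and $e(r)=(r/r_2)^\eta+(r_1/r)^\delta$. On $r_1<|x|<r_2$, let $\mathcal N$ have diffusion matrix $A_0+O(e\,r^{2m})$ and drift $b_0+O(e\,r^{2m-1})$, with derivatives bounded as in (H2).

For every $\epsilon>0$ there is a $K$, depending only on $\epsilon$, $L_0$ and these bounds, with the following property. Every positive zero flux solution of $\mathcal N^*p=0$ satisfies, for some constant $c_p>0$,

$$\left|\frac{p}{c_pP_0}-1\right|\le\epsilon\qquad\text{for }Kr_1\le|x|\le r_2/K .$$

*Proof.* Put $a(r)=r^{d+\mu}\int p(r\theta)\,d\theta$. Take any sequence of operators, solutions and radii with $e(r)\to0$. By the Harnack and Schauder estimates, the functions $r^{d+\mu}p(r\,\cdot)/a(r)$ have a subsequence that converges in $C^2_{\rm loc}(\mathbb R^d\setminus\{0\})$. The limit is a normalized positive zero flux solution for $L_0$, so it equals $P_0$ by Lemma 1.

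Therefore, uniformly as $e(r)\to0$,

$$p=(1+o(1))\,a(r)P_0\ \text{ on } r\le|x|\le4r,\qquad \mathcal W_r(h,p)=(c_*+o(1))\,a(r). \tag{10}$$

For $\kappa=0$, the second formula uses the zero flux condition to replace $h$ by $h-\ln r$.

Since $|\mathcal Nh|=|(\mathcal N-L_0)h|\le Ce(r)r^\mu$, Eqs. (8) and (10) give

$$|\mathcal W_{r'}(h,p)-\mathcal W_r(h,p)|\le Ce(r)\,\mathcal W_r(h,p)\qquad(r\le r'\le2r).$$

The sum of $e$ over the dyadic radii in $[Kr_1,r_2/K]$ is $O(K^{-\eta}+K^{-\delta})$, however long this interval is. So $\mathcal W_r(h,p)$ is constant there up to a factor that tends to one as $K\to\infty$. Equation (10) completes the proof. ∎

Let $r_0$ be small and fixed. The lemma applies to $\mathcal L_D$ on $(\beta,r_0)$, to $L$ on $(0,r_0)$, and to $\mathcal I$ on $(1,\infty)$. In the last two cases it shows that $p/P_0$ has a finite positive limit at $0$ and at $\infty$, respectively.

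### C. Near a zero and near infinity

Fix $\ell>\max(0,n-1)$. Direct differentiation gives an $r_*\le1$ such that, for $0<|y|\le r_*$ and large $D$,

$$\text{(a) }\ \mathcal I_D(v\cdot y)\ge c,\qquad\text{(b) }\ \mathcal I_D|y|^{-\ell}\le-c|y|^{n-1-\ell},\qquad\text{(c) }\ \mathcal I_D|y|^2\ge c. \tag{11}$$

The same bounds hold for $\mathcal I$. In (b) the noise terms are smaller than the drift term by a factor $O(|y|^\delta)$.

Zeros of type (b) are therefore not reached. The mean exit time from $|y|<r_*$ is bounded uniformly in $D$, and for type (b) the bound is locally uniform in the starting point. The coefficients of Eq. (1) are locally Lipschitz on the state space. By Eq. (11) and (H4), solutions exist for all time and a stationary distribution exists [12].

We call $\Omega$ a *cap* if it is a ball $|y|<r\le r_*$, with generator $\mathcal I_D$ or $\mathcal I$, or the set $|x|>R$, with generator $\mathcal L_D$ or $L$. Let $X$ be the corresponding diffusion and $\tau_\Omega$ its exit time. For bounded Lipschitz $F\ge0$ and $\lambda\ge0$, put

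$$u^\lambda(x)=\mathbb E_x\int_0^{\tau_\Omega}e^{-\lambda s}F(X_s)\,ds .$$

Let $\partial_\nu$ be the inward conormal derivative formed with the diffusion matrix. Then $\partial_\nu u^\lambda\ge0$ on $\partial\Omega$.

**Lemma 3.** A stationary distribution $\pi$, with density $p$ away from the zeros, satisfies

$$\int_\Omega(F-\lambda u^\lambda)\,d\pi=\int_{\partial\Omega}p\,\partial_\nu u^\lambda\,dS. \tag{12}$$

*Proof.* Let $\lambda>0$, write $u=u^\lambda$, and let $\mathcal N$ be the generator. The function $u$ is bounded. In a collar of $\partial\Omega$ it is a classical solution of $\mathcal Nu=\lambda u-F$, and it vanishes on $\partial\Omega$.

Let $\tilde\chi$ be a smooth cutoff that is supported in the collar and equals one near $\partial\Omega$. Extend the bounded functions

$$w=(1-\tilde\chi)u,\qquad \tilde F=\lambda u-F-\mathcal N(\tilde\chi u)$$

by zero outside $\Omega$. Both vanish in a neighborhood of the complement of $\Omega$.

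The process $w(X_s)-\int_0^s\tilde F(X_{s'})\,ds'$ is constant while $X$ is in that neighborhood. While $X$ is in $\Omega$ it is a martingale, by the Markov property for $u$ and Itô's formula for $\tilde\chi u$. It is therefore a martingale at all times, and stationarity gives $\int\tilde F\,d\pi=0$.

Green's formula in the collar gives $\int_\Omega p\,\mathcal N(\tilde\chi u)=-\int_{\partial\Omega}p\,\partial_\nu u$, which proves Eq. (12) for $\lambda>0$. As $\lambda\downarrow0$, we have $\lambda u^\lambda\to0$ boundedly, and $u^\lambda\to u^0$ in $C^1$ near $\partial\Omega$. This gives the case $\lambda=0$. ∎

We also need the stability of $u^\lambda$. Suppose the coefficients converge locally uniformly, with common local Lipschitz bounds. Then the paths converge in law. So do the exit times, because the noise is non-degenerate on $\partial\Omega$. Hence $u^\lambda$ converges pointwise for $\lambda>0$, and also for $\lambda=0$ if the mean exit times are uniformly bounded. By the Schauder estimates the convergence holds in $C^1$ near $\partial\Omega$.

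**Lemma 4.** For large $D$ a stationary distribution has no atom at a zero. For all small $r$,

$$\sup_{|y|<r}p_D\le(1+Cr)\max_{|y|=r}p_D,\qquad \int_{|x|>R}G\,p_D\,dx\le C\max_{|x|=R}p_D .$$

*Proof.* For the second bound, apply Eq. (12) with $\lambda=0$ and $F=\min(G,j)$. By (H4) we have $u^0\le V$, so $\partial_\nu u^0\le C$ uniformly in $j$. Let $j\to\infty$.

For the first bound we use a function $\Phi>0$ with $\mathcal I_D^*\Phi<0$ on $0<|y|<r$. Differentiation gives the following estimates.

| Type | $\Phi$ | Upper bound for $\mathcal I_D^*\Phi$ |
|---|---|---|
| (a) | $e^{kv\cdot y}$ | $\Phi\,[C(1+kr)^2-k\lvert v\rvert^2/2]$ |
| (b) | $\lvert y\rvert^k$ | $\lvert y\rvert^{k+n-1}(C+C_kr^\delta-ck)$ |
| (c) | $1+k(r^2-\lvert y\rvert^2)$ | $C(1+kr)-2dD_ak$ |

For types (a) and (c) we used $m\ge1$, which makes $\nabla^2A$ and $\nabla b$ bounded near the zero. All three bounds are negative if we fix $k$ large and then take $r$ small.

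We claim that

$$\int_{|y|<r}F\Phi\,dy\ge\int_{|y|=r}\Phi\,\partial_\nu u^0\,dS .$$

For type (c) this is Green's formula. For type (a), apply Green's formula to $\mathcal I_D+\epsilon\Delta$ and let $\epsilon\to0$, using stability. For type (b), apply it on $\epsilon<|y|<r$. The inner boundary term is non-negative and can be dropped. As $\epsilon\to0$ the potentials increase to $u^0$, since the origin is not reached.

Comparison with Eq. (12) gives

$$\int_{|y|<r}F\,d\pi\le\max_{|y|=r}(p/\Phi)\int_{|y|<r}F\Phi\,dy$$

for every $F$, where $p$ is the density in the variable $y$. So there is no atom, and $p\le\Phi\max_{|y|=r}(p/\Phi)$ in the ball. In each case $\sup_{|y|<r}\Phi\le(1+Cr)\min_{|y|=r}\Phi$. ∎

### D. Proof of Theorems 1 and 2

*Uniqueness of the limits.* Call a non-negative, locally finite measure *admissible for $\mathcal I$* if two conditions hold:

- Away from the origin it is a zero flux solution of $\mathcal I^*\rho=0$.
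- It satisfies Eq. (12) with $\lambda=0$ on all small balls around the origin.

Call a non-negative solution of $L^*P=0$ on $M\setminus Z$ *admissible for $L$* if it has zero flux at each zero and, when $M=\mathbb R^d$, satisfies Eq. (12) with $\lambda=0$ on $|x|>R$.

A non-zero admissible element is strictly positive away from the zeros, by Eq. (12) and Harnack's inequality. Any two such elements are bounded by multiples of each other. This follows from Lemma 2 at the power law ends, from continuity on compact sets, and from Eq. (12) in the caps.

Given two such elements $\rho$ and $\rho'$, let $t$ be the largest number with $\rho'\ge t\rho$. The conditions are linear, so $\rho'-t\rho$ is admissible. If it were non-zero, it would dominate a positive multiple of $\rho$, contradicting the choice of $t$. Admissible elements are thus unique up to a factor. The same argument shows that the stationary distribution is unique.

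*Convergence on the two scales.* Normalize $p_D$ to equal one at a fixed point $x_*\notin Z$. Subsequences converge in $C^2_{\rm loc}(M\setminus Z)$, and in $L^1$ near infinity by Lemma 4. The zero flux condition passes to the limit. By stability, so does Eq. (12) for $\lambda>0$, and then for $\lambda=0$ on letting $\lambda\downarrow0$.

Every limit is therefore the same admissible function $P$. With $c_D=p_D(x_*)$ we obtain $p_D/c_D\to P$.

Likewise, $p_D(\beta y)$ normalized at a fixed $y_*\ne0$ converges to the element $\rho$ that is admissible for $\mathcal I$. Here Lemma 4 gives a uniform bound, and hence $L^1$ convergence, near the origin. By Lemma 2, $P/P_0\to\alpha\in(0,\infty)$ at the zero, and $\rho$ can be normalized so that $\rho/P_0\to1$ at infinity. For some constants $c'_D$ we thus have

$$p_D(\beta y)=c_D'\,\beta^{-d-\mu}\,(\rho(y)+o(1)).$$

*Matching.* By Lemma 2, $p_D=(1+O(\epsilon))\,c_D''P_0$ on $K\beta\le r\le r_0/K$. Take $K$ large and evaluate this at both ends. This gives $c_D''=(1+O(\epsilon))c_D'$ and $c_D''=(1+O(\epsilon))\alpha c_D$ for large $D$. Since $\epsilon$ is arbitrary, $c'_D/c_D\to\alpha$. The three regions together give Eq. (4), which proves Theorem 1.

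*Masses.* Put $\rho_D(y)=\beta^{d+\mu}p_D(\beta y)/c_D$. We have shown that $\rho_D\to\alpha\rho$ locally uniformly for $y\ne0$. Also, $\rho_D$ is uniformly bounded for $|y|\le1$, and $\rho_D\le CP_0$ for $1\le|y|\le r_0/\beta$. The mass of the ball $r<r_0$ therefore behaves as follows.

- If $\mu>0$, it equals $(1+o(1))\,c_D\,\alpha N\beta^{-\mu}$, by dominated convergence.
- If $\mu=0$, the mass per unit of $\ln r$ is $(1+o(1))\,c_D\alpha$ for $\beta\ll r\ll1$. The total is $(1+o(1))\,c_D\,\alpha\,\delta^{-1}\ln D$.
- If $\mu<0$, the region $r<\beta$ has mass $O(c_D\beta^{-\mu})=o(c_D)$. Since $P_0$ is integrable at the origin, $p_D/c_D\to P$ in $L^1$ on the ball.

The rest of $M$ has mass of exact order $c_D$. Comparing these masses proves parts 1–3 of Theorem 2 and the $L^1$ convergence of the peak.

Finally let $\mu>0$. Lemma 4 and the bound $\rho_D\le CP_0$ give $\limsup_D\sup\rho_D\le(1+Cr)\,\alpha\sup\rho$ for every small $r$. The opposite bound follows from local convergence. Hence, for large $D$, the half maximum region of $\rho_D$ lies in a fixed ball and contains a fixed smaller ball. ∎

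### E. Proof of Theorem 3

We work in the fast time. Let $\tau=Dt_U$ and $T=\beta^\mu\tau$. Choose $q$ with $\max(0,2-2m)<q<\kappa$, and put $\omega=q+2m-2\in(0,\mu)$. Since $\Lambda(q)<0$, the function $V_q=r^q\phi_q$ satisfies

$$\mathcal L_DV_q\le-c\,r^\omega\qquad(K\beta\le r\le r_0) \tag{13}$$

for large $K$ and small $r_0$. The same bound holds for $L$ on $0<r\le r_0$ and for $\mathcal I$ on $|y|\ge K$. We take the ball $r\le r_0$ inside $U$.

For $0<\lambda\le\lambda_0$, define an occupation measure in the variable $y$ by

$$\Gamma_D(F)=\beta^\mu\,\mathbb E\int_0^\tau e^{-\lambda\beta^\mu s}F(X_s/\beta)\,ds,\qquad |\Gamma_D|=\frac{1-\mathbb Ee^{-\lambda T}}{\lambda}.$$

All estimates below are uniform in $\lambda$.

*Step 1: tightness.* Fix $r_1<r_0/2$. A passage from $r=r_0/2$ to $\{r=r_1\}\cup\partial U$ has bounded mean duration, by ellipticity and (H4). It ends on $\partial U$ with probability bounded below. So the mean time spent in $r>r_0/2$ before $\tau$ is bounded, and this region has $\Gamma_D$-measure $O(\beta^\mu)$.

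Apply Dynkin's formula to $\chi_{K\beta}(1-\chi_{r_0/2})V_q$. On this function, $\mathcal L_D$ gives at most $C\beta^\omega$ for $r\le2K\beta$ and at most $C$ for $r\ge r_0/2$. In between, Eq. (13) holds. Hence

$$\int_{2K\le|y|\le r_0/2\beta}|y|^\omega\,d\Gamma_D\le C\beta^{\mu-\omega}+C|\Gamma_D| .$$

For type (b) we also apply Dynkin's formula to $(1-\chi_{r_*/2}(y))|y|^{-\ell}$, which vanishes at the starting point. By Eq. (11),

$$\int_{|y|\le r_*/2}|y|^{n-1-\ell}\,d\Gamma_D\le C|\Gamma_D| .$$

The measures $\Gamma_D/(1+|\Gamma_D|)$ are therefore tight on the state space of $\mathcal I$.

*Step 2: averaging.* Let $\Theta(y)$ be smooth with compact support in that state space. Dynkin's formula gives

$$\Gamma_D(\mathcal I_D\Theta)=O(\beta^{\mu+2-2m})=O(\beta^\kappa)\to0 .$$

Every limit point $\Gamma$ of the measures in Step 1 thus satisfies $\Gamma(\mathcal I\Theta)=0$ for all such $\Theta$.

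By Echeverría's theorem [15], a probability measure with this property is the marginal of a stationary solution of the martingale problem for $\mathcal I$. That problem is well posed, because the coefficients are locally Lipschitz and Eqs. (11) and (13) exclude explosion. By Lemma 3, $\Gamma$ is admissible, so it is a multiple of $\rho$. Consequently

$$\Gamma_D(F)=\frac{|\Gamma_D|}{N}\int F\rho\,dy+o(1+|\Gamma_D|), \tag{14}$$

uniformly over sets of bounded continuous $F$ that are precompact in the supremum norm.

*Step 3: the measure $\gamma$.* Let $\varphi>0$ be smooth. On $U\cap\{r>K\beta\}$, let $w_D$ be the bounded solution of $\mathcal L_Dw_D=0$ that equals $\varphi$ on $\partial U$ and $0$ on $r=K\beta$. By Eq. (13) and the maximum principle, $w_D\le Cr^q$ for $r\le r_0$.

Any limit of $w_D$ therefore solves the problem that defines $u_\varphi$. This problem has only one solution, by the maximum principle with $V$ as a barrier at infinity. So $w_D\to u_\varphi$ in $C^2_{\rm loc}(U\setminus\{0\})$.

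The barrier $V_q$ also gives

$$u_\varphi(x)\le C\,(|x|/r)^q\max_{|x'|=r}u_\varphi(x')\qquad(|x|\le r\le r_0).$$

Fix $\theta_0\in\mathbb S$. As $r\to0$, every limit of $u_\varphi(r\,\cdot)/u_\varphi(r\theta_0)$ is a positive solution of $L_0u=0$ that vanishes at the origin. By Lemma 1 it equals $h/h(\theta_0)$. Since $P/P_0\to\alpha$, it follows that

$$\mathcal W(u_\varphi,P)=(1+o(1))\,\alpha c_*\,\frac{u_\varphi(r\theta)}{h(r\theta)}\qquad(r\to0),$$

uniformly in $\theta$. The left side does not depend on $r$. So $\gamma(\varphi)$ exists, is positive, and satisfies

$$\mathcal W(u_\varphi,P)=\alpha c_*\gamma(\varphi).$$

A positive linear functional defines a measure, which proves the first assertion of the theorem.

*Step 4: transfer to the scale of the peak.* Put $Q_D(y)=\beta^{-\kappa}w_D(\beta y)$ and $F_D=\mathcal I_D(\chi_{2K}Q_D)$. The function $F_D$ is supported in $2K\le|y|\le4K$.

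By Eq. (8), $\mathcal W_r(w_D,p_D)$ takes exactly the same value at $r=2K\beta$ and at $r=r_0/2$. Changing variables at the first radius and passing to the limit at the second, we obtain

$$\int F_D\,\rho_D\,dy=\frac{\mathcal W(w_D,p_D)}{c_D}\longrightarrow\alpha c_*\gamma(\varphi). \tag{15}$$

By Green's formula the left side equals $\int_{|y|=K}\rho_D\,\partial_\nu Q_D\,dS$, with $\nu$ pointing away from the origin. By Hopf's lemma and Harnack's inequality, this is at least $c\max_{|y|=2K}Q_D$.

Hence $Q_D$ is locally bounded, and the Schauder estimates make the family $F_D$ precompact. Since $\rho_D\to\alpha\rho$ and $c_*=JN$, Eqs. (14) and (15) give

$$\Gamma_D(F_D)=|\Gamma_D|\,J\gamma(\varphi)+o(1+|\Gamma_D|).$$

*Step 5: the exit law.* The function $\tilde w=\chi_{2K\beta}w_D$ equals $\varphi$ on $\partial U$ and satisfies $\mathcal L_D\tilde w=\beta^\mu F_D(x/\beta)$. Dynkin's formula gives

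$$\mathbb E[e^{-\lambda T}\varphi(X_\tau)]=\tilde w(x_D)+\Gamma_D(F_D)-\lambda\,\Gamma_D(\tilde w(\beta\,\cdot)).$$

The function $\tilde w$ is bounded and is at most $Cr^q$ near the zero. By Step 1, the first and last terms on the right are $o(1+|\Gamma_D|)$.

For $\varphi=1$ the left side is $1-\lambda|\Gamma_D|$. It follows that

$$|\Gamma_D|=\frac1{\lambda+J|\gamma|}+o(1),\qquad \mathbb E[e^{-\lambda T}\varphi(X_\tau)]=\frac{J\gamma(\varphi)}{\lambda+J|\gamma|}+o(1).$$

The second formula gives the exponential law, the exit distribution and their independence. The first holds uniformly in $\lambda$, so letting $\lambda\downarrow0$ gives $\mathbb ET\to1/(J|\gamma|)$. This proves parts 1 and 2.

*Step 6: successive bursts.* Suppose there is only one zero. Choose $r_1$ so small that, by Eq. (13), a path started at $r=r_1$ reaches $r=K\beta$ before $r=r_0/2$ with probability at least $1/2$. As in Step 1, the mean time that a burst spends in $r>r_0/2$ is then bounded.

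Dynkin's formula for $(1-\chi_{r_0/2})V_q$ bounds the mean of its remaining duration by $C\beta^{-\omega}$. This is $o(\beta^{-\mu})$, so bursts take no time on the scale of $T$.

Step 5 holds for every admissible sequence of starting points, and hence uniformly on $r=K\beta$. By the strong Markov property, successive laminar lengths and exit points converge jointly to independent copies of the limit in Step 5. This is the stated Poisson process. ∎
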